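# Nearly exact bounds for irreducible triangulations of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible triangulation of a closed surface of Euler genus g ≥ 2 has at most 11g/2 + 1 vertices. An irreducible triangulation of a surface with b ≥ 1 boundary components, other than the disc, has at most 6g + 6b − 5 vertices. The best previous bounds were 13g − 4 and 570g + 385b − 573. For non-orientable surfaces with at most one boundary component, the new bounds are optimal to within one vertex.

## 1. Results

Let 𝒮 be a compact connected surface with Euler genus g and b boundary components. A simplicial triangulation of 𝒮 is *irreducible* if no edge can be contracted to give another triangulation of 𝒮. Let n_max(𝒮) be the largest number of vertices of an irreducible triangulation.

**Previous work.** For closed surfaces, Barnette and Edelson [2] proved that n_max is finite. For g ≥ 1, Nakamoto and Ota [9] proved n_max ≤ 171g − 72, and Joret and Wood [6] proved n_max ≤ 13g − 4. Sulanke [11] constructed examples with ⌊11g/2⌋ vertices on non-orientable surfaces and ⌊17g/4⌋ vertices on orientable ones. The projective plane has n_max = 7 [1].

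For surfaces with boundary, Boulch, Colin de Verdière and Nakamoto [3] proved n_max ≤ 570g + 385b − 573. To my knowledge the bounds of [3] and [6] have not been improved. They are the ones cited in the 2026 paper [4], which treats the more general k-irreducible triangulations with much larger constants.

**Theorem 1.** If 𝒮 is closed and g ≥ 2, then n_max(𝒮) ≤ 11g/2 + 1.

**Theorem 2.** If b ≥ 1 and 𝒮 is not the disc, then n_max(𝒮) ≤ 6g + 6b − 5.

**Proposition 3.** If b ≥ 1, g + b ≥ 3, and 𝒮 is non-orientable or planar, then n_max(𝒮) ≥ 6g + 5b − 5.

Thus, for non-orientable 𝒮 with g ≥ 2:

- if b = 0, then n_max is ⌊11g/2⌋ or ⌊11g/2⌋ + 1;
- if b = 1, then n_max is 6g or 6g + 1.

We do not settle the additive 1, the best coefficient of g for orientable surfaces, or the best coefficient of b, which lies between 5 and 6.

A *linking edge* is a non-boundary edge with both ends on the boundary. Linking edges, and edges of non-null-homotopic 3-cycles, are not contractible.

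*Proof of Proposition 3.* Take g copies of the 7-vertex irreducible projective plane with one face removed. Take b − 1 copies of the octahedron with two opposite faces removed. Put k = g + b − 1, and triangulate a k-gon by diagonals. Glue one piece, along a boundary edge, to each side of the polygon. (If k = 2, glue the two pieces to each other.) Every edge of the result is linking or lies in a non-null-homotopic 3-cycle. There are k + 5g + 4(b − 1) vertices. ∎

**Method.** We split the non-facial 3-cycles into clusters that are mutually orthogonal for the intersection form. In a cluster of rank ρ, about 2ρ vertices meet all the cycles. The other vertices are counted by the ranks of two auxiliary bilinear forms, which are at most 6ρ and 2ρ.

The starting point, that two 3-cycles cross at every vertex, is Sulanke's [10, Theorem 1], following Barnette and Lawrencenko. The use of generic points and exterior powers follows Lovász's proof of Bollobás's set-pair inequality [8]. The case ρ = 1 is related to the seven-point bound for intersecting triple systems [5, 12].

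We use three known facts.

- **(F1)** In an irreducible triangulation of a surface other than the sphere or disc, every non-linking edge lies in a non-null-homotopic, hence non-facial, 3-cycle [3, Lemma 2].
- **(F2)** The graph of a triangulated surface is 2-connected. It is 3-connected if the surface is closed.
- **(F3)** Let s ≠ t be vertices of a connected graph with no cut vertex. Its vertices can be ordered from s to t so that every other vertex has an earlier and a later neighbour. This is an *st-numbering* [7].

## 2. Bundles and clusters

Let T be an irreducible triangulation of 𝒮 with n vertices, where 𝒮 is neither the sphere nor the disc. Put β = dim H₁(𝒮; 𝔽₂). This equals g for closed 𝒮 and g + b − 1 otherwise. From now on the letters a, b, c denote vertices.

If 𝒮 has boundary, close it up by gluing on one sphere with holes. In the new part, place a vertex ∞ and join it without crossings to all boundary vertices.

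A **triangle** is a non-facial 3-cycle of T, or a cycle ∞uv where uv is a linking edge. Faces are never called triangles. By (F1), every edge of T lies in a triangle. We write t·t′ for the mod 2 intersection number in the closed surface.

The *link* of a vertex v of T is the cyclic sequence of its neighbours, including ∞ if v is on the boundary. We regard a triangle vxy as a **chord** xy of the link. The ends of a chord are not consecutive, and every neighbour other than ∞ is an end of a chord. In particular, interior vertices have degree at least 4. A boundary vertex is **bare** if it has no linking edge, that is, if no chord ends at ∞.

Two chords **interlace** if they have four distinct ends that alternate around the link. For chords with four distinct ends, this is equivalent to t·t′ = 1.

The **bundles** at a vertex (possibly ∞) are the connected components of the set of triangles through it, under the relation t·t′ = 1. A bundle at v ≠ ∞ is:

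- **proper** if it contains two interlacing chords;
- a **cap** if the ends of its chords are the vertices of a path I of the link, and it contains every chord at an inner vertex of I. We call I its *support*.

**Lemma 4.** Let v be a vertex of T.

(a) Let σ be a path of the link joining the ends of a chord τ. If v is bare, assume that σ avoids ∞. Then τ interlaces some chord, or two chords with all their ends in σ interlace. In particular, v has a proper bundle, and every cap is proper.

(b) If v is bare, it has a cap. If v is not bare and has more than one bundle, it has two caps.

(c) Suppose that chords t, t′ lie on opposite sides of a chord τ and t·t′ = 1. Then all three have a common end, and τ·t = 1 or τ·t′ = 1.

*Proof.* (a) Take a chord that spans a shortest subpath of σ. A chord at an inner vertex of this subpath must leave the subpath, so the two chords interlace. If it also leaves σ, it interlaces τ.

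(b), (c) Two triangles uvx and uvx′ have product 1 exactly when their edges alternate on the boundary of a disc around the edge uv. So we can replace each link vertex u by several nearby points, one for each chord at u, ordered according to the rotation at u. The result is a chord diagram with distinct endpoints in which two chords intersect exactly when their product is 1. This gives (c), and shows that the bundles are the components of this diagram.

Call an interval of endpoints *closed* if it contains both ends or neither end of every chord. The gaps between consecutive endpoints of a component are closed. Hence a minimal nonempty closed interval consists of the endpoints of one component. If there are several components, a nonempty gap and its complement each contain such an interval, giving two caps. If v is bare, cut the circle at ∞ and take one minimal closed interval. ∎

A **cluster** is a connected component of the set of all triangles, under t·t′ = 1, that contains a proper bundle. Each triangle belongs to three bundles. Triangles with product 1 have a common vertex, and lie in the same bundle at every common vertex.

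For a cluster 𝒞, let H be the span of the homology classes of its triangles, modulo the radical of the intersection form on that span. Every triangle of 𝒞 has a nonzero *class* in H, denoted by the same letter. Let H₀ ⊆ H be spanned by the triangles that avoid ∞, and put ρ = dim H₀.

Consider the matrix (t·t′), where t ranges over triangles avoiding ∞ and t′ over all triangles. It has rank at most β, and each cluster gives a diagonal block of rank ρ. Hence

  Σ_𝒞 ρ(𝒞) ≤ β.  (1)

A **hitting set** of 𝒞 is a set of its bundles whose union is 𝒞.

**Lemma 5.**

(a) If 𝒞 has a triangle through ∞, it has a hitting set consisting of its bundles at ∞ and at most 2ρ other bundles.

(b) Otherwise, the bundles of any k ≥ 1 triangles with independent classes extend to a hitting set by adding at most 2(ρ − k) bundles.

*Proof.* Start with the stated bundles. While some triangle is not hit, connectivity gives an unhit t_j and a hit s_j with t_j·s_j = 1. Add the bundles of s_j, of which at most two are new.

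The triangle t_j is orthogonal to every earlier s_l and, in (b), to the initial triangles. So in (a) the t_j are independent in H₀. In (b) the initial triangles together with the s_j are independent in H = H₀. ∎

## 3. The main estimate

Fix a cluster and a hitting set X that contains all its bundles at ∞. The **pins** of a triangle t are the vertices at which its bundle belongs to X. They form a nonempty set P(t).

We say that t and t′ **cross** if t·t′ = 1 and P(t) ∩ P(t′) = ∅. In that case no common vertex is a pin of either. Split each bundle outside X into its connected components under crossing, and call these components **nodes**. Crossing triangles lie in the same node at each common vertex. Interlacing chords of a bundle outside X always cross.

- A triangle with one pin is an **arc**, and its pin is its **colour**. It belongs to two nodes, which it *joins*.
- A triangle with two pins is a **flag**. It belongs to one node.

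Let Γ be the graph formed by the nodes and arcs. Two crossing arcs in a node interlace there exactly when they lead to different nodes.

We give weights to the nodes in one of two settings.

**Bordered setting (θ = 2).** Here 𝒮 has boundary. A node has weight 1 if it contains two interlacing chords, and weight 0 otherwise.

**Closed setting (θ = 1).** Here 𝒮 is closed and n ≥ 8. First we weight the bundles. If a vertex has only one bundle, that bundle has weight 1. Otherwise two caps at the vertex have weight 1/2 each, and its other bundles have weight 0. We require X to contain all bundles of weight 0 in the cluster.

The weight of each bundle outside X passes to its nodes as follows.

- A cap of weight 1/2 gives its weight to one node containing interlacing chords.
- A bundle of weight 1 that is a single node keeps its weight. This node is called **whole**. It contains all triangles through its vertex.
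- A bundle of weight 1 with several nodes gives 1/2 to each of two nodes containing interlacing chords.

To justify the last rule, suppose that only one node K contains interlacing chords, and take a chord τ ∉ K. Then τ interlaces nothing. By Lemma 4(a), K has chords on both sides of τ, so two chords t, t′ on opposite sides cross. By Lemma 4(c), τ shares their common end, which is not a pin, and has product 1 with one of them. So τ crosses that chord, a contradiction.

In both settings, every node of positive weight contains two interlacing chords.

**Proposition 6.** The total weight of the nodes is at most (3 + θ/2)ρ.

We prove this in Sections 5–7, after deducing the theorems.

## 4. Proofs of the theorems

### Proof of Theorem 2

Let ν(v) ≥ 1 be the number of proper bundles at a vertex v of T. Give each of them the *share* 1/ν(v). The shares sum to n.

By Lemma 5 and Proposition 6, a cluster has at most (2ρ + 1) + 4ρ proper bundles. If it has a bundle that is not proper, it has at most 6ρ proper ones: use Lemma 5(a), or start Lemma 5(b) with a triangle of that bundle.

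Now suppose that all bundles of 𝒞 are proper, and let C ⊆ V(T) be its vertex set. If C = V(T), then n ≤ 6ρ + 1 ≤ 6β + 1, as required. Otherwise we show that two vertices of C have ν ≥ 2. Then every cluster has total share at most 6ρ, and (1) finishes the proof.

Suppose instead that ν = 1 on C − {s}, for some s ∈ C. Call v ∈ C − {s} *open* if it has a neighbour in V(T) − C. By (F2), an open vertex v exists. It has several bundles, so by Lemma 4(b) it is bare, and its bundle in 𝒞 is a cap. Let I be the support.

Write the link of v, without ∞, as y₀ … y_l. Only y₀ and y_l are boundary vertices. A chord outside the cap interlaces nothing, so by Lemma 4(a) it spans all of I.

Extend I to a maximal subpath with vertices in C. An endpoint of this subpath other than y₀, y_l has a neighbour outside C and is not bare, so it equals s. We may therefore assume that the subpath is y₀ … y_k, where k < l and y_k = s. In particular s is an interior vertex.

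Put p = y_{k+1} ∉ C. A chord at p ends at some y_h with h < k. This y_h is open, hence on the boundary, so h = 0. Since the chord py₀ interlaces nothing,

  (∗) every chord at a vertex y_j with j > k ends at y₀.

The vertex y = y₀ is open, so its link has the same description, with some p′ ∉ C following s. The triangle vyp is a chord at y with the end p ∉ C. By (∗) for y, the first vertex in the link of y is v, and p′ is adjacent to v. Since p′ is also adjacent to s, (∗) for v gives p′ = p. So the link of p contains the path v s y.

The edge ps lies in a triangle psx with x ∉ {v, y, ∞}. Hence the link of p in T continues beyond v or y. By symmetry, assume it continues beyond v, necessarily to y_{k+2}. By (∗), y_{k+2} is adjacent to y. By (∗) for y, the cycle y p y_{k+2} is a face. So the link of p is the 4-cycle v s y y_{k+2}, and x = y_{k+2}. Then s y_{k+2} is a chord at v, contradicting (∗). ∎

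### Proof of Theorem 1

We may assume n ≥ 8. The bundle weights sum to n. By Lemma 5(b) and Proposition 6, each cluster has weight at most (2ρ + 1) + 7ρ/2.

If all bundles of some cluster have weight 1, then by connectivity of T it has weight n, and we are done. By (1), it now suffices to show that every other cluster 𝒞 has weight at most 11ρ/2.

This holds if 𝒞 has a *good start*: k ≥ 1 triangles with independent classes whose bundles have total weight at most 2k. Assume there is none. Calling bundles of weight 1/2 *light*, we get:

1. no bundle of 𝒞 has weight 0;
2. no triangle of 𝒞 belongs to two light bundles;
3. triangles of 𝒞 that share two bundles have the same class.

*There are at least two light bundles, and at least three if ρ = 1.* If 𝒞 misses a vertex of T, then by (F2) three of its vertices have neighbours that it misses. Its bundles at these vertices are light.

If 𝒞 misses no vertex, take one light bundle and consider the other weighted cap at the same vertex. If that cap is outside 𝒞, the three vertices of any triangle in it carry light bundles of 𝒞. If it is in 𝒞, we have two light bundles. This last case is impossible when ρ = 1, because then all products in 𝒞 equal 1.

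*Some light bundle K has all its triangles in one class α.* Choose distinct light bundles K, K′ and triangles s₀ ∈ K, s₁, …, s_k ∈ K′ with consecutive products 1, where k is as small as possible. Their bundles have weight at most 2(k + 1), so their classes are dependent.

Non-consecutive members are orthogonal. Hence s₁, …, s_k are independent, and so are s₀, …, s_{k−1}. It follows that

  s₀ + s_k ∈ ⟨s₁, …, s_{k−1}⟩.

Let t ∈ K satisfy t·s₀ = 1. By minimality, t·s_j = 0 for j ≥ 2, so t·s₁ = 1 and t can replace s₀. Then t + s₀ lies in ⟨s₁, …, s_{k−1}⟩ and is orthogonal to s₂, …, s_k, so it is zero. Connectivity of K proves the claim.

*The case ρ ≥ 2.* Let K lie at v and have support I. By connectivity of 𝒞, some triangle s has a class other than α and satisfies s·α = 1. Since s ∉ K, it avoids v. So it contains an end of every chord of K.

At each vertex of s in I, the bundle of s contains a triangle of K, and so has weight 1. If u, u′ are two such vertices, then vuu′ is a face. Otherwise it would have the class of s by item 3, and so would belong to K.

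Since K has interlacing chords and v has degree at least 4, s has exactly two vertices u, u′ in I. They are consecutive in I, because the support of the other cap has an inner vertex outside I. One of them, say u, has another neighbour y in I. The only possible chord of K at y is yu′. The cycle yuu′ is homologous to vyu′, so it is a triangle of class α. It shares two bundles with s, contradicting item 3.

*The case ρ = 1.* Any two triangles of 𝒞 meet, and each vertex carries at most one bundle of 𝒞. Take three light bundles, at vertices v₁, v₂, v₃, and two interlacing chords in each. By item 2, chords from different bundles have a common end. So the three pairs are the three perfect matchings on a set A of four vertices.

A triangle that meets all six corresponding triangles, and contains at most one v_j, lies in A ∪ {v₁, v₂, v₃}. Hence 𝒞 has weight at most 4 + 3/2 = 11ρ/2. ∎

## 5. Two bilinear forms

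The *rank* of a subspace means the rank of the restricted form. We use the following standard fact about a space W with a symmetric bilinear form.

**(L)** If E ⊆ W is totally isotropic and meets the radical of W trivially, then rank W = 2 dim E + rank E^⊥.

Let 𝔽 be a rational function field over 𝔽₂. For each vertex x, take p_x ∈ 𝔽⁴ and λ_x ∈ 𝔽. Also take q ∈ 𝔽⁴. All these coordinates are independent indeterminates.

The six-dimensional space Λ = Λ²𝔽⁴ carries the form ω ∧ ω′. Write [xy] = p_x ∧ p_y, and put

  Λ_∅ = Λ,  Λ_{x} = p_x ∧ 𝔽⁴,  Λ_{x,y} = ⟨[xy]⟩.

Give H ⊗ Λ the product form. For an arc or flag t, let V(t) = t ⊗ Λ_{P(t)}. The following facts are immediate.

- **(V1)** V(t) ⊥ V(t′) unless t and t′ cross. In particular V(t) is totally isotropic. Two crossing flags span a space of rank 2.
- **(V2)** Let e, e′ be crossing arcs with colours x, x′. The vectors of V(e) orthogonal to V(e′) are the multiples of e ⊗ [xx′]. Hence V(e) + V(e′) has rank 4. By (L), three pairwise crossing arcs span a space of rank at least 6.
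- **(V3)** Distinct pairs {a, b} avoiding x give nonzero, non-proportional functionals ω ↦ ω ∧ [ab] on Λ_{x}. Hence an arc and two flags crossing it, with different pin sets, span a space of rank at least 4.

For a component D of Γ, we use this notation:

- i is its number of nodes and w is its weight;
- W is the sum of the spaces V(t) over its arcs and flags, and R = rank W;
- Q is the rank of the matrix ((e·e′)(λ_x + λ_{x′})), indexed by its arcs, where x, x′ are the colours of e, e′.

The last matrix is alternating, so Q is even. An entry is nonzero exactly when the arcs cross. It is the Gram matrix of the vectors e ⊗ (1, λ_x) in H ⊗ 𝔽², where 𝔽² carries the determinant form.

Some components will need a little more than R and Q. A **bonus** for D consists of a subspace W′ ⊆ W and two triples of one of these types:

- **I.** (e, e′, x′) and (e′, e, x), where e, e′ are crossing arcs with colours x, x′;
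- **II.** (e₁, e, a) and (e₂, e, a), where the arcs e₁, e₂ have different colours and both cross an arc e of colour a;
- **III.** (e, f, a) and (e, f, b), where the arc e crosses a flag f with pins a, b.

The *vector* of a triple (e, s, y) is e ⊗ [xy], where x is the colour of e. We require both vectors to be orthogonal to W′.

Call D **paid** if either

  2R + θQ ≥ 4w,  (2)

or D has a bonus with

  2 rank W′ + 4 + θQ ≥ 4w.  (3)

In the bordered setting, we allow only bonuses of type I, and bonuses of type III with Q = 0.

**Lemma 7.** If every component is paid, then Proposition 6 holds.

*Proof.* All our vectors lie in

  A = H₀ ⊗ Λ + H ⊗ Λ_{∞}  or  A′ = H₀ ⊗ 𝔽² + H ⊗ (1, λ_∞).

The second summands are omitted in the closed setting. Put d = dim H − ρ = dim H₀^⊥. Then dim A = 6ρ + 3d, and the radical of A contains H₀^⊥ ⊗ Λ_{∞}. So rank A ≤ 6ρ. Similarly rank A′ ≤ 2ρ. In both spaces, different components are orthogonal.

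For components paid by (2), put W′ = W. For each of the other m components, fix a bonus. Order the vertices linearly, with ∞ first if it exists. *Keep* a triple (e, s, y) if the colour of e precedes y. The kept vectors are orthogonal to each other and to every W′.

They are also independent modulo the radical of A. Suppose there is a relation. Among the triples occurring in it, choose (e, s, y) so that the colour x of e is last. Pair the relation with s ⊗ Λ_{P(s)−y}, which lies in A because y ≠ ∞.

Consider an arc e′ of the relation from another component, with colour x′. If e′·s = 1, then x′ ∈ P(s), since e′ and s do not cross. Also x′ ≤ x < y. So its vector pairs to zero. Within the chosen component, we get a contradiction in each type:

- in type I, only one triple is kept, and its vector pairs nontrivially;
- in type II, the test space e ⊗ Λ detects every nonzero combination of the two vectors;
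- in type III, the test space detects the chosen vector and annihilates the other.

If k triples are kept, (L) gives

  Σ rank W′ + 2k ≤ 6ρ.  (4)

In the closed setting, each triple is kept for exactly one of an order and its reverse. So we can arrange k ≥ m. Together with ΣQ ≤ 2ρ, this gives 4Σw ≤ 14ρ.

In the bordered setting, let m′ be the number of bonuses with no kept triple, so k ≥ m − m′. Each such bonus has type III and Q = 0, and the colour x of its arc e comes after both pins of its flag f. The m′ vectors e ⊗ (1, λ_x) are orthogonal to the vectors of all arcs in A′.

They are independent modulo the radical of A′. Indeed, in a relation choose e with the earliest colour and pair with f ⊗ (1, λ_∞). Every other arc of the relation has product 0 with f, because it does not cross f and its colour is not a pin of f. Hence ΣQ + 2m′ ≤ 2ρ. With (4), this gives 4Σw ≤ 16ρ. ∎

## 6. Paying for the components

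Order the nodes of D linearly. An arc in a node v is *lower* or *upper* according to the position of its other node. Define m(v) as follows:

- m(v) = 2 if two lower arcs of different colours each cross an upper arc of v;
- otherwise, m(v) = 1 if some lower arc crosses an upper arc or a flag of v;
- otherwise, m(v) = 0.

Put ε(v) = 1 if some lower arc crosses an upper arc of v, and ε(v) = 0 otherwise.

**Lemma 8.** R ≥ 2Σ m(v) and Q ≥ Σ ε(v).

*Proof.* The vectors e ⊗ (p_x ∧ q), for arcs e of colour x, are mutually orthogonal. Assign the vector of each arc to its higher node. At each node, use the spaces V(s) of its upper arcs and flags as tests. By (V1), the vectors at a node are orthogonal to the tests at all higher nodes. So the pairing is block triangular.

The block at v has rank at least m(v). This is clear for m(v) = 1. For m(v) = 2, let the two lower arcs have colours x ≠ x′, and suppose that a combination with coefficients μ, μ′ is orthogonal to all tests. An upper arc of colour c crossing the first gives

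  (μp_x + δμ′p_{x′}) ∧ q ∧ p_c = 0

for some δ ∈ {0, 1}. So μ = 0, and symmetrically μ′ = 0. Now (L) gives the bound on R.

For Q, choose a crossing lower and upper arc at each node with ε(v) = 1. These index a triangular submatrix with nonzero diagonal. ∎

A node is *flagless* if it contains no flag.

**Lemma 9.** In the closed setting, let v be a whole flagless node. Suppose that all its neighbours, with at most one exception, are whole and flagless. Then v has a neighbour u with the following property. Among the crossing pairs (e, e′), where e joins v to u and e′ joins v to a different node, either e or e′ takes at least two colours.

*Proof.* Suppose not. Then, for each neighbour u, at most one arc to u interlaces another chord, and all chords interlacing it have the same colour.

Since v is connected under crossing, its interlaced chords are therefore connected under interlacing. By Lemma 4(a), a chord interlacing nothing would separate them, so there is no such chord. It follows that the chords have just two colours a, b, and that ab is not a chord. Chords going to different sides of {a, b} do not interlace. So a and b are consecutive in the link.

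Let y a b y′ be a path of the link. The chords yb and y′a exist, cross, and have colours b and a respectively. By symmetry, assume that the node at y containing vyb is whole and flagless.

The cycle yab is homologous to vyb, so it is a triangle and has product 1 with vy′a. Hence a is one of its pins. Its bundle at b is either a singleton, which has weight 0 and lies in X, or contains another triangle having product 1 with both yab and vyb. In either case b is a pin. So yab is a flag in the node at y, a contradiction. ∎

**Lemma 10.** Either D is paid, or all its nodes have positive weight and R ≥ 2i − 2.

*Proof.* A flagless node of positive weight contains interlacing arcs, so it has at least two neighbours.

**Reduction.** Suppose that u, v are adjacent flagless nodes of positive weight, with total weight at most 1 + θ/2, and that together they have only one further neighbour z. Delete u, v and their triangles, and reset the weight of z to 0. This lowers 4w by at most 8 + 2θ.

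An arc joining u and v crosses some arc, and crosses no surviving triangle. By (L) and (V2), R drops by at least 4 and Q by at least 2. So (2) for the reduced graph implies (2) for the original one. Repeat the reduction as long as possible. Nodes of positive weight keep all their triangles.

**Ordering.** Choose a root r. In each block L of the underlying simple graph, let z be the node nearest r. Call U = L − z a *leaf set* if it contains no cut node.

We orient each block by an st-numbering between z and another node, proceeding towards the root. For a leaf set, that other node is called *extreme*, and the numbering is specified below. In any other block, take the other node to be a cut node. Make it a source if it is a sink in one of its child blocks, and a sink otherwise.

The orientation is acyclic, so it extends to a linear order. Every node other than r and the extreme nodes has both a lower and a higher neighbour.

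Give v the *credit* 4m(v) + θε(v). By Lemma 8, the total credit is at most 2R + θQ. Nodes are connected under crossing. Hence a node of positive weight with both a lower and a higher neighbour has m(v) ≥ 1. If it is flagless, its credit is at least 4 + θ.

There are four kinds of leaf set. In each, the credit of U can be made at least 4w(U).

1. *U has a node of weight 0.* Make that node extreme.

2. *All weights in U are positive, and some node of U has a flag.* Make that node the sink. By connectivity it also has m ≥ 1, so Σ_U m ≥ |U|.

3. *All nodes of U are flagless with positive weight, and either θ = 2 or one has weight 1/2.* The reduction ensures |U| ≥ 3. With any extreme node, the credit is at least (4 + θ)(|U| − 1) ≥ 4w(U).

4. *θ = 1, and all nodes of U are whole and flagless.* We arrange Σ_U m ≥ |U| as follows.

In the fourth kind, there is a node v ∈ U such that L − {u, v} is connected for every neighbour u of v. This is the usual minimal-fragment argument. If some adjacent pair separates L, choose such a pair and a component C avoiding z, with |C| minimum. Take v ∈ C. For every neighbour u, the graph L − C − u is connected. So if {u, v} separated L, it would cut off a smaller component inside C.

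Take u from Lemma 9. The contracted graph L/uv has no cut node. If u ≠ z, st-number it from z to the contracted node, and expand that node as v, u. If u = z, st-number it starting from the contracted node, and expand that node as u, v. In both cases u is on one side of v and all other neighbours of v are on the other side. Reversing the order if necessary, we get m(v) = 2, which compensates for the extreme node.

**Choice of root.** The credit now covers every node except r. If some node has weight 0, take it as the root, and (2) follows. Otherwise no reduction took place. The case i = 1 is trivial, so let i ≥ 2.

Suppose that D has a cut node. If an end block gives a set U of the third kind, take r ∈ U. Then r plays the role of the extreme node of U, and (2) holds. If not, take a cut node as the root. Only the second and fourth kinds occur, so Σm ≥ i − 1 and R ≥ 2i − 2.

Finally, suppose that D is a single block. If D − r is of the second or fourth kind for some r, then again R ≥ 2i − 2. Otherwise D is flagless and w ≤ i − 2 + θ. Any st-numbering gives R ≥ 2(i − 2) and Q ≥ i − 2.

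If Q ≥ 4, then (2) holds. If not, then Q = 2 and i ≤ 4. Two crossing arcs e, e′ give a bonus of type I with W′ = V(e) + V(e′). It satisfies (3), since 12 + 2θ ≥ 8 + 4θ ≥ 4w. ∎

From now on, all weights are positive and R ≥ 2i − 2. Then (2) holds whenever θQ + 4(i − w) ≥ 4. Only two cases remain:

- Q = 0;
- θ = 1, Q = 2, and all nodes are whole.

### Eliminating nodes with flags

Call a node *plain* if no two of its arcs interlace. A plain node has a flag. By connectivity, for each of its neighbours, some arc to that neighbour crosses one of its flags.

Let S be a nonempty set of nodes. An *elimination towards S* consists of a spanning forest rooted at S and, for each z ∉ S, an arc e_z to its parent and a flag f_z of z crossing e_z. One exists if all nodes outside S are plain. We may also prescribe the pair (e_z, f_z) at one node z, with e_z leading to S. That node need not be plain.

Choose y_z ∈ V(e_z) not orthogonal to V(f_z). The space E = Σ V(f_z) is totally isotropic, and its pairing with the y_z is triangular. So for every W₀ ⊆ W orthogonal to E, (L) gives

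  rank(W₀ + E + ⟨y_z : z ∉ S⟩) ≥ rank W₀ + 2(i − |S|).  (5)

In particular, W₀ may include V(t) for any t all of whose nodes lie in S.

### The case Q = 0

No two arcs cross, so all nodes are plain. If two flags cross, apply (5) with their node as S. If an arc crosses two flags with different pin sets, apply (5) with its two nodes as S. Either way R ≥ 2i, and D is paid.

Otherwise D has an arc, and every arc crosses a flag in each of its two nodes. By connectivity, all flags of D have the same pins a, b. Take an arc e of colour c, and a flag f crossing it. The vectors e ⊗ [ca] and e ⊗ [cb] are orthogonal to all of W. This is a bonus of type III with W′ = W, and (3) holds.

This proves Proposition 6 in the bordered setting, and hence Theorem 2.

## 7. The last case

Assume that θ = 1, Q = 2, all nodes of D are whole, and D is not paid. Thus R < 2i, and there is no bonus with rank W′ ≥ 2i − 2. We show that n = 7, contrary to the closed setting.

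Identify the nodes with a set Y of vertices. In a triangle meeting Y, the pins are exactly the vertices outside Y. So Y contains no triangle, and hence no K₄. Adjacency in D is the same as adjacency in T.

Call an arc *active* if it crosses another arc. Since Q = 2, the active arcs correspond to nonzero vectors in a symplectic plane. They therefore fall into *parts*, and two of them cross exactly when they are in different parts. We need two observations.

**(A)** *If a part contains two colours, then all active arcs outside it have the same colour.*

Otherwise take two arcs inside the part with colours x ≠ x′, and two outside with colours y ≠ y′. Their Pfaffian is (λ_x + λ_{x′})(λ_y + λ_{y′}) ≠ 0, so Q ≥ 4.

A *cherry* is a pair of arcs interlacing at a node, called its *centre*. It involves three nodes. Let Z be the set of centres, that is, of nodes that are not plain.

**(B)** *Let e, e′ be a cherry with colours a, b and node set S. In every elimination towards S, some z ∉ S has P(f_z) = {a, b}, with e_z crossing e or e′.*

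Otherwise, by (V1) and (V3), every y_z can be chosen orthogonal to e ⊗ [ab] and e′ ⊗ [ab]. Then (5), with W₀ = V(e) + V(e′), gives a bonus of type I with rank W′ ≥ 2i − 2.

By (5) and (V2), each of the following would give R ≥ 2i, and so is impossible:

- **(X1)** two crossing arcs on a set of two nodes that contains Z;
- **(X2)** three pairwise crossing arcs on a set of three nodes that contains Z.

In particular Z ≠ ∅.

### Case 1: Z lies in the node set S of a cherry

Let the cherry have centre v and arcs e_a, e_b, with colours a, b, leading to z_a, z_b. Take an elimination towards S, and let z be given by (B). By symmetry, assume that e_z crosses e_a. Its colour c is neither a nor b, and its other node lies in S.

Suppose that e_z does not cross e_b. By (A), all arcs crossing e_b or e_z have colour a. So e_b ⊗ [ba] and e_z ⊗ [ca] are orthogonal to the spaces of all arcs. They are also orthogonal to E, since a is a pin of f_z. By (5), this is a bonus of type II with rank W′ ≥ 2i − 2, a contradiction.

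Thus e_z crosses both e_a and e_b, so it joins z to v. Write e_c = e_z and z_c = z.

Every active arc crosses at least two of e_a, e_b, e_c. An active arc avoiding v would join z_a to z_b, since z_c ∉ Z, and would give (X2). So all active arcs contain v, and Z = {v}. By (X1), no two arcs cross in any other node. The situation is now symmetric in a, b, c.

*Every flag f of z_c that crosses an arc to v has pins a, b.* Suppose not. Use f and that arc in an elimination towards S. By (V3), some y ∈ V(e_c) is orthogonal to V(f) but not to e_a ⊗ [ab]. Then W₀ = V(e_a) + V(e_b) + ⟨y⟩ is orthogonal to E and has rank at least 6. So R ≥ 2i, a contradiction.

Every arc from z_c to v crosses a flag of z_c. Hence z_c ab is a flag, and no such arc has colour a or b. It follows that v z_c a and v z_c b are faces. By symmetry, the link of v is the cycle a z_c b z_a c z_b.

In the link of z_c, the vertex v is alone on one side of the chord ab. So ab crosses only vc, and vc crosses only ab. By connectivity these are all the chords, and the link of z_c is v a c b. The analogous statements hold for z_a and z_b. The twelve faces found form a closed surface, so n = 7.

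### Case 2: no cherry has a node set containing Z

Take a cherry (e, e′), and a cherry (s, s′) whose centre is not a node of the first. By the description in terms of parts, we can name them so that e crosses s and e′ crosses s′. These pairs interlace at the non-central nodes of s and s′. So all three nodes of the second cherry lie in Z, and hence |Z| ≥ 4.

Since Y has no K₄, there are non-adjacent v₀, v₂ ∈ Z. Applying the same argument to cherries centred there gives a 4-cycle C = v₀v₁v₂v₃. Its sides carry arcs e₀₁, e₁₂, e₂₃, e₃₀, and consecutive ones cross.

The arcs e₀₁, e₂₃ lie in one part, and e₁₂, e₃₀ lie in another. Every active arc crosses both members of one of these pairs, so both its nodes are in C. Every active arc on a side lies in the same part as the named arc on that side. By (A) and symmetry, we may assume that the part of e₀₁ has a single colour a. Then e₀₁ and e₂₃ are the only active arcs on their sides.

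**Claim.** *If a cherry on the two sides at v_{j+2} has colours x, x′, then every flag of v_j has pins x, x′.* (Indices are taken mod 4.)

By (B), a flag of v_j with other pins crosses no arc leading to C − v_j. Here we use that arcs with a node outside C are not active.

Next, two flags of v_j cannot cross each other, and cannot both cross an arc leading to a node y ∉ C. Otherwise let W₀ be spanned by the spaces of these triangles and of the cherry. It has rank at least 6 in the first situation and at least 8 in the second. Eliminating towards C or C ∪ {y}, respectively, gives a bonus of type I for the cherry with rank W′ ≥ 2i − 2.

So a flag with other pins, together with the arcs crossing it, would be a component of the node v_j containing no active arc. This is impossible, and the Claim follows.

Suppose that v₀ is flagless. Then all its chords are active arcs, namely v₁a and chords v₃c₁, …, v₃c_m that interlace it. So its link is v₁ v₃ a c₁ … c_m. The cycle v₃ a c₁ is not a face, since a has degree at least 4. It is therefore a flag of v₃. By the Claim, all active arcs on v₁v₂ have colour c₁.

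If instead v₀ has a flag, the Claim applies to it directly. In both cases e₁₂ is the only active arc on v₁v₂, and its colour b is adjacent to a. By the symmetry j ↦ j + 2, e₃₀ is the only active arc on v₃v₀, and its colour c is adjacent to a.

If v₀ is flagless, then m = 1 and c = b. If v₀ has a flag, that flag is v₀ab. By connectivity it crosses e₃₀, so c ≠ b. In the same way, v₂ is flagless exactly when c = b.

**Suppose b ≠ c.** By the Claim, any flag of v₀ or v₃ has pins a, b. So v₀ac and v₃ac are faces. Since a has degree at least 4, v₀v₃a is not a face. It is an arc of colour a, different from e₃₀, so it is not active. Nor does it cross the flag v₀ab. It is therefore isolated in the node v₀, a contradiction.

**Suppose b = c.** The links of v₀ and v₂ are v₁ v₃ a b and v₃ v₁ a b. The edge ab already has two faces, so the link of v₁ has the form

  b v₀ v₃ v₂ a y₁ … y_k,  with k ≥ 1.

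By the Claim, any flag of v₁ or v₃ has pins a, b. If some y_j were in Y, an arc from v₁ to y_j would be inactive, and so would have to cross the flag v₁ab. This is impossible, since v₀, v₃, v₂ are not pins. So every y_j is outside Y, and its chord ends at v₃.

The path a y₁ … y_k b therefore lies among the neighbours of v₃. None of its edges gives a flag of v₃, so it is part of the link of v₃. Thus y₁ has degree 4. If k ≥ 2, this forces the edge ay₂, giving a forbidden flag of v₁. So k = 1. The faces found form a closed surface on v₀, v₁, v₂, v₃, a, b, y₁, and n = 7.

Every component is therefore paid. By Lemma 7, Proposition 6 holds in the closed setting, which completes the proof of Theorem 1. ∎
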